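\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newtheorem*{resnn}{Main Result}

\begin{document}

\title{Theta Series, Faber Polynomials, and the Parity of the Partition Function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

Let $p(n)$ be the number of partitions of $n$, and write $N_{0}(X)$ and $N_{1}(X)$ for the number of integers $0 \leq n \leq X$ for which $p(n)$ is even and odd respectively. The paper \cite{PS} conjectures that both functions are asymptotic to $\frac{X}{2}$. That both tend to infinity is shown in \cite{K}. For a long time the quantitative results did not go much beyond $\sqrt{X}$: after the work of \cite{NRS}, the paper \cite{BN} reached $N_{0}(X)\gg\sqrt{X}\log\log X$, and \cite{BGS} reached $N_{1}(X)\gg\sqrt{X}/\log\log X$.

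New lower bounds appeared very recently in \cite{W} and \cite{MP}. The strongest one that we know of is that of \cite{MP}, which gives $\gg X^{4/5}/\log X$ values of each parity, in the wider setting of multipartitions. It is obtained by applying Hecke operators of weight 0 to the generating function modulo 2, dissecting the result, and estimating a norm in a cyclic extension. We are not aware of any larger exponent, even along a sequence of values of $X$.

\smallskip

In this paper we pass the exponent $\frac{4}{5}$, for both parities. Let $\varphi=\frac{1+\sqrt{5}}{2}$, so that $\frac{\varphi}{2}=0.8090\ldots$. We shall establish the following
\begin{resnn}
$(i)$ For every $\varepsilon>0$ there exists $\kappa>0$ such that for all large $X$, the interval $[X^{\kappa},X]$ contains a number $Z$ with \[N_{1}(Z)>Z^{\varphi/2-\varepsilon}.\] $(ii)$ For all large $X$, at least one of the two numbers $Z=X$ and $Z=X^{\varphi}$ satisfies \[N_{0}(Z)\gg\frac{Z^{\varphi/2}}{(\log Z)^{11}}.\] In particular, $\displaystyle\limsup_{X\to\infty}\frac{\log N_{r}(X)}{\log X}\geq\frac{1+\sqrt{5}}{4}$ for $r=0$ and for $r=1$.
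\end{resnn}
This falls short of the conjecture from \cite{PS}, which remains open. Moreover, the new exponent is proved only for the values of $Z$ described above. We do not improve the bound that is known to hold for every $X$.

\smallskip

The proof rests on an exact identity. The Hecke images $F_{n}$ of the generating function modulo 2 are determined by their principal parts, and we refer to their expansions as \emph{rows}. We multiply a Frobenius power of $F_{n}$ by a unary theta series, and evaluate the product by means of its principal part. The outcome is a three-parameter family of linear relations among the parities of partition numbers, which contains the recurrence of \cite{M}. That recurrence needs about $\sqrt{X}$ terms in order to reach indices of size $X$. The relations that we use have about $X^{0.191}$ terms of size up to $X$ on one side, and about $X^{0.118}$ terms of size up to $X^{1/\varphi}$ on the other.

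If even values are rare at both sizes, then many of these relations fail because they have an odd number of terms. If odd values are rare, then each odd value of the smaller size stands alone in many relations, and so forces many odd values of the larger size. A Hecke relation allows us to repeat this step, along a sequence of sizes governed by the Fibonacci numbers, until there are too many odd values. Counting terms in a sparse recurrence is the method of \cite{NRS}, multiplication by a theta series is used in \cite{BGS}, and Hecke operators of weight 0 are used in \cite{MP}. We need no result from these references. Apart from classical facts on modular functions, we use only the divisor bound and the prime number theorem in progressions to a fixed modulus.

\smallskip

There are six sections. Section \ref{Faber} introduces the rows and their Hecke relations, and Section \ref{Theta} derives the identity. Section \ref{Light} shows that if odd values are rare then most rows are sparse. Section \ref{Branch} carries out the step that produces new odd values, and Section \ref{Odd} iterates it to obtain part $(i)$ of the Main Result. Section \ref{Even}, which depends only on the first two sections, proves part $(ii)$.

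\section{Faber Polynomials Modulo 2 \label{Faber}}

For $\tau$ in the upper half-plane $\mathcal{H}$ we set $q=e^{2\pi i\tau/3}$, and consider Weber's cube root of the $j$-function, \[\gamma_{2}=\frac{E_{4}}{\eta^{8}}=q^{-1}+248q^{2}+\ldots \in q^{-1}\mathbb{Z}[[q^{3}]].\] It is invariant under the normal subgroup $\Gamma$ of index 3 in $SL_{2}(\mathbb{Z})$, which is the inverse image of the commutator subgroup of $SL_{2}(\mathbb{F}_{3})$. The group $\Gamma$ has a single cusp, with local parameter $q$. Therefore a holomorphic $\Gamma$-invariant function on $\mathcal{H}$ whose expansion is $O(q)$ vanishes. For $m\geq1$, let $\Phi_{m}\in\mathbb{Z}[\gamma_{2}]$ be the \emph{Faber polynomial}, which is characterized by $\Phi_{m}=q^{-m}+O(q)$.

Since $E_{4}\equiv1$ and $\eta^{8} \equiv q\prod_{n\geq1}(1-q^{24n})$ modulo 2, the reduction of $\gamma_{2}$ is \[f=\sum_{n\geq0}p(n)q^{24n-1}=q^{-1}+\sum_{N\geq1}a(N)q^{N}\in\mathbb{F}_{2}((q)).\] Thus $a(N)$ is the parity of $p\big(\frac{N+1}{24}\big)$ if $N\equiv23\pmod{24}$, and is 0 otherwise. We write the reduction of $\Phi_{m}$ as \[F_{m}=q^{-m}+\sum_{n\geq1}c(m,n)q^{n}.\] It is the only element of $\mathbb{F}_{2}[f]$ of the form $q^{-m}+O(q)$. Any term with a non-integral index is understood to be 0.

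The next statement is a form of the replication formulae of \cite{CN}, and we include the short proof.
\begin{prop}
Let $m$ be prime to 6, and let $n\geq1$. $(i)$ $F_{m}$ is a polynomial in $f$ without constant term, and $c(m,n)=0$ unless $n\equiv-m\pmod{24}$. $(ii)$ For every prime $\ell\geq5$ we have \[c(\ell m,n)+c(m/\ell,n)=c(m,\ell n)+c(m,n/\ell).\] $(iii)$ We have \[c(m,n)=\sum_{d\mid\gcd(m,n)}a(mn/d^{2}).\] In particular, $c(m,n)=c(n,m)$ if $n$ is also prime to 6. \label{Hecke}
\end{prop}

\begin{proof}
The power $f^{i}$ lies in $q^{-i}\big(1+q^{24}\mathbb{F}_{2}[[q^{24}]]\big)$. Removing the polar terms of $f^{m}$ one at a time therefore presents $F_{m}$ as a sum of powers $f^{i}$ with $i>0$ and $i \equiv m\pmod{24}$. This gives part $(i)$.

For part $(ii)$, set \[M_{b}=\begin{pmatrix}1&3b\\0&\ell\end{pmatrix}\ \text{ for }\ 0 \leq b<\ell,\qquad M_{\ell}=\pm\begin{pmatrix}\ell&0\\0&1\end{pmatrix},\] where the sign satisfies $\pm\ell\equiv1\pmod{3}$. These matrices represent the orbits of $SL_{2}(\mathbb{Z})$, acting from the left, on the integral matrices of determinant $\ell$, and they are all congruent to $M_{0}$ modulo 3. Given $g\in\Gamma$, we thus have $M_{b}g=g_{b}M_{\pi(b)}$ for a permutation $\pi$ and matrices $g_{b} \in SL_{2}(\mathbb{Z})$ with $g_{b} \equiv M_{0}gM_{0}^{-1}\pmod{3}$. The commutator subgroup of $SL_{2}(\mathbb{F}_{3})$ is normal in $GL_{2}(\mathbb{F}_{3})$, so that $g_{b}\in\Gamma$. Hence $\sum_{b=0}^{\ell}\Phi_{m}(M_{b}\tau)$ is $\Gamma$-invariant.

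If $\Phi_{m}=\sum_{n}v(n)q^{n}$, then this function equals $\sum_{n}\big(\ell v(\ell n)+v(n/\ell)\big)q^{n}$. It differs from $\Phi_{\ell m}+\ell\Phi_{m/\ell}$ by $O(q)$, so the two coincide. Reduction modulo 2 yields part $(ii)$.

Finally, for $m$ prime to 6 let $T_{m}$ be the operator on $q\mathbb{F}_{2}[[q]]$ that replaces the coefficient $v(n)$ by $\sum_{d\mid\gcd(m,n)}v(mn/d^{2})$. These operators satisfy the formal identity $T_{\ell}T_{m}=T_{\ell m}+T_{m/\ell}$. By part $(ii)$, the series $F_{m}^{+}=F_{m}-q^{-m}$ satisfy $T_{\ell}F_{m}^{+}=F_{\ell m}^{+}+F_{m/\ell}^{+}$. Induction on $m$ gives $F_{m}^{+}=T_{m}F_{1}^{+}$, which is part $(iii)$.
\end{proof}

For $n\geq1$ prime to 6 we denote the support of $F_{n}$ by \[S_{n}=\{-n\}\cup\big\{k\geq1\,\big|\,c(n,k)=1\big\}.\] All of its elements are congruent to $-n$ modulo 24, hence are prime to 6.

\section{Multiplication by a Theta Series \label{Theta}}

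From now on $x$ and $y$, with or without decorations, denote \emph{positive odd} integers. Jacobi's formula for $\eta^{3}$ gives the equality \[f^{-3}=q^{3}\prod_{n\geq1}(1-q^{24n})^{3}=\sum_{x}q^{3x^{2}}\] in $\mathbb{F}_{2}[[q]]$, and we call this series $\theta$. Given a power $P$ of 2 and $n\geq1$ prime to 6, we define \[\rho_{P,n}(m)=\#\big\{(k,x)\,\big|\,k \in S_{n},\ Pk+3x^{2}=m\big\}.\] Our basic identity is contained in
\begin{thm}
Let $P\geq4$ be a power of 2, and let $m$ and $n$ be positive integers that are prime to 6. Then \[\rho_{P,n}(m)\equiv\sum_{3y^{2}<Pn}c(m,Pn-3y^{2})\pmod{2}.\] \label{identity}
\end{thm}

\begin{proof}
By part $(i)$ of Proposition \ref{Hecke}, the polynomial $F_{n}^{P}$ is divisible by $f^{4}$. Hence $G=\theta F_{n}^{P}=f^{-3}F_{n}^{P}$ lies in $\mathbb{F}_{2}[f]$. As we are in characteristic 2, we also have \[G=\sum_{k \in S_{n}}\sum_{x}q^{Pk+3x^{2}}.\] Every exponent here is prime to 6, so there is no constant term. The negative exponents come only from $k=-n$, and they are the numbers $-(Pn-3y^{2})$ with $3y^{2}<Pn$. A polynomial in $f$ that is $O(q)$ vanishes, and therefore \[G=\sum_{3y^{2}<Pn}F_{Pn-3y^{2}}.\] The theorem follows by comparing the coefficients of $q^{m}$ and using the symmetry from part $(iii)$ of Proposition \ref{Hecke}.
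\end{proof}

The case $P=4$ and $n=1$ is the recurrence from \cite{M}. For another example, take $P=32$, $n=1$, and $m=43$. The only representation is $43=-32+3\cdot5^{2}$, and the right hand side is $c(43,29)+c(43,5)$. Accordingly, $p(52)+p(9)=281589+30$ is odd.

\section{Light Rows \label{Light}}

Here and in the next two sections we fix $\frac{3}{4}\leq\alpha<\frac{\varphi}{2}$, and define $\delta>0$ by \[2\alpha=\varphi-3\delta.\] We write $\nu(N)$ for the number of positive divisors of a non-zero integer $N$, and recall that $\nu(N)=|N|^{o(1)}$. A real number $Z\geq1$ will be called \emph{thin} if $N_{1}(Y) \leq Y^{\alpha}$ for every $\sqrt{Z} \leq Y \leq Z$. For such numbers we have
\begin{lem}
If $Z$ is thin, then the number of pairs $(n,k)$ of positive integers with $\gcd(n,6)=1$, $nk \leq Z$, and $c(n,k)=1$ is at most $Z^{\alpha+o(1)}$ as $Z\to\infty$. \label{pairs}
\end{lem}

\begin{proof}
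By part $(iii)$ of Proposition \ref{Hecke}, such a pair has the form $(dn',dk')$ with $a(n'k')=1$. The number in question is therefore at most \[Z^{o(1)}\sum_{d\geq1}\#\big\{1 \leq N \leq Z/d^{2}\,\big|\,a(N)=1\big\}.\] For $d \leq Z^{1/4}$ the summand is at most $N_{1}(Z/d^{2})\leq(Z/d^{2})^{\alpha}$, and these terms contribute $O(Z^{\alpha})$. For larger $d$ the summand is at most $Z/d^{2}$, and these terms contribute $O(Z^{3/4})$. Since $\alpha\geq\frac{3}{4}$, the assertion follows.
\end{proof}

Let $u_{1}=u_{2}=1$, $u_{3}=2,\ldots$ be the Fibonacci numbers, and set \[Q_{i}=2^{u_{i}},\qquad L_{i}=4^{i}Q_{i},\qquad K_{i}=\frac{4^{i}Q_{i+1}^{2}}{Q_{i}},\qquad Z_{i}=3L_{i}K_{i}=3\cdot16^{i}Q_{i+1}^{2}.\] As $i\to\infty$ we then have
\begin{equation}
Q_{i+2}=Q_{i}Q_{i+1},\qquad Q_{i+1}=Q_{i}^{\varphi+o(1)},\qquad\text{and}\qquad4^{i}=Q_{i}^{o(1)}. \label{sizes}
\end{equation}
Whenever we require $i$ to be large, the threshold depends only on $\alpha$.

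A \emph{row of stage $i$} is an integer $1 \leq n \leq L_{i}$ that is prime to 6. We say that it is \emph{light} if $S_{n}$ has at most $Q_{i+1}^{1-\delta}$ elements $k\leq3K_{i}$, and \emph{heavy} otherwise. The set whose growth we shall follow is \[\mathcal{A}_{i}=\big\{(n,k)\,\big|\,n\text{ is a light row of stage }i,\ k \in S_{n},\ k \leq K_{i}\big\}.\] Its first properties are collected in
\begin{lem}
Assume that $i$ is large and $Z_{i}$ is thin. Then there are at most $Q_{i}^{1-\delta}$ heavy rows of stage $i$, and \[1\leq|\mathcal{A}_{i}| \leq Q_{i}Q_{i+1}^{1-2\delta}.\] \label{heavy}
\end{lem}

\begin{proof}
Consider all the pairs $(n,k)$ in which $n$ is a row of stage $i$, $k \in S_{n}$, and $k\leq3K_{i}$. By Lemma \ref{pairs}, their number is at most $L_{i}+Z_{i}^{\alpha+o(1)}=Q_{i+1}^{\varphi-3\delta+o(1)}$. Equation \eqref{sizes} gives $Q_{i}Q_{i+1}=Q_{i+1}^{\varphi+o(1)}$, so for large $i$ this number is at most $Q_{i}Q_{i+1}^{1-2\delta}$. This bounds $|\mathcal{A}_{i}|$ from above, and shows that at most $Q_{i}Q_{i+1}^{-\delta} \leq Q_{i}^{1-\delta}$ rows are heavy. In particular some row $n$ is light, and then $(n,-n)\in\mathcal{A}_{i}$.
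\end{proof}

\section{The Branching Step \label{Branch}}

Throughout this section $i$ is large, and we abbreviate $Q=Q_{i}$ and $R=Q_{i+1}$. Thus \[L_{i+1}=4^{i+1}R,\qquad K_{i+1}=4^{i+1}Q^{2}R,\qquad\text{and}\qquad Q=R^{1/\varphi+o(1)}.\]

Fix $(n,k)\in\mathcal{A}_{i}$, so that $0<|k|<R^{2}$. Let $\ell$ be a prime with \[R<\ell\leq2R,\qquad\ell\equiv3\pmod{8},\qquad\text{and}\qquad\ell \nmid k.\] There are $\big(\frac{1}{4}+o(1)\big)R/\log R$ such primes. Since 2 is not a square modulo $\ell$, exactly one $P\in\{Q,2Q\}$ makes the congruence $Pk+3x^{2}\equiv0\pmod{\ell}$ solvable, and its solutions are prime to $\ell$. A class of solutions modulo $\ell$ contains two odd integers from the interval $(2\ell,6\ell]$. They differ by $2\ell$, so they cannot both be solutions modulo $\ell^{2}$. We may therefore choose $x$ in this interval such that \[m=Pk+3x^{2}=\ell h,\qquad\text{with}\qquad\ell \nmid h.\] In this way every $\ell$ determines numbers $P$, $x$, $m$, and $h$, of which the last two are prime to 6. From $-L_{i} \leq k \leq K_{i}$ and $2R<x\leq12R$ we obtain
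\begin{equation}
10R^{2} \leq m\leq3\cdot4^{i}R^{2}\qquad\text{and}\qquad5R \leq h \leq L_{i+1}. \label{mh}
\end{equation}
In particular, $h$ is a row of stage $i+1$. We call $\ell$ \emph{admissible} for $(n,k)$ if the following three conditions hold:
\begin{itemize}
\item[$(a)$] $\ell$ divides none of the positive numbers $Pn-3y^{2}$.
\item[$(b)$] $\rho_{P,n}(m)=1$.
\item[$(c)$] $h$ is a light row of stage $i+1$.
\end{itemize}
Almost all of our primes pass these tests, as is shown in
\begin{lem}
If $i$ is large and $Z_{i+1}$ is thin, then every $(n,k)\in\mathcal{A}_{i}$ has at least $R/(8\log R)$ admissible primes. \label{admissible}
\end{lem}

\begin{proof}
It suffices to show that each condition fails for $o(R/\log R)$ primes, uniformly in $(n,k)$. As $m<R^{3}$, a given pair $(P,x)$ arises from at most two primes $\ell$. We may thus count pairs $(P,x)$ instead of primes whenever this is convenient.

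The two values of $P$ produce $O(2^{i}Q)$ positive numbers $Pn-3y^{2}$. Each one is smaller than $2\cdot4^{i}Q^{2}<R^{2}$, hence has at most one prime factor exceeding $R$. Condition $(a)$ therefore fails for at most $R^{1/\varphi+o(1)}$ primes.

If condition $(b)$ fails, then $m=Pk'+3x'^{2}$ for some $k' \in S_{n}$ that is different from $k$. Equation \eqref{mh} gives $k' \leq m/Q\leq3K_{i}$, and since $n$ is light there are at most $R^{1-\delta}$ choices for $k'$. Given $P$ and $k'$, we have \[3(x-x')(x+x')=P(k'-k),\] where the right hand side is a non-zero integer of absolute value less than $R^{3}$. This leaves at most $R^{o(1)}$ values of $x$. Hence condition $(b)$ fails for at most $R^{1-\delta+o(1)}$ primes.

For condition $(c)$, we first discard those $x\leq12R$ for which $\gcd(x,k)>R^{\delta/2}$. There are at most $12\nu(k)R^{1-\delta/2}$ of them. Now fix $P$ and a heavy row $h\geq5R$ of stage $i+1$, and assume that $h$ divides $Pk+3x_{0}^{2}$ for some $x_{0}$ that was not discarded. The odd number $g=\gcd(h,x_{0})$ divides $Pk$, hence also $k$, so that $g \leq R^{\delta/2}$.

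Suppose that $h$ also divides $Pk+3x^{2}$. Then it divides $(x-x_{0})(x+x_{0})$, and we can write $h=h_{1}h_{2}$ with $x \equiv x_{0}\pmod{h_{1}}$ and $x\equiv-x_{0}\pmod{h_{2}}$. The odd number $\gcd(h_{1},h_{2})$ divides $2x_{0}$, hence also $g$. Each factorization of $h$ thus determines $x$ modulo a number that is at least $h/g$. The number of such $x\leq12R$ is then at most \[\nu(h)\bigg(\frac{12Rg}{h}+1\bigg) \leq R^{\delta/2+o(1)}.\] By Lemma \ref{heavy} there are at most $R^{1-\delta}$ heavy rows of stage $i+1$. Altogether, condition $(c)$ fails for at most $R^{1-\delta/2+o(1)}$ primes, and the lemma follows.
\end{proof}

Each admissible prime produces an element of $\mathcal{A}_{i+1}$, which leads to
\begin{prop}
If $i$ is large and $Z_{i+1}$ is thin, then \[|\mathcal{A}_{i+1}|\geq\frac{Q_{i+1}}{2^{i+7}\log Q_{i+1}}|\mathcal{A}_{i}|.\] \label{growth}
\end{prop}

\begin{proof}
Let $\ell$ be admissible for $(n,k)\in\mathcal{A}_{i}$. By condition $(b)$ and Theorem \ref{identity}, we can choose $y$ such that $b=Pn-3y^{2}$ is positive and $c(\ell h,b)=1$. The prime $\ell$ divides neither $h$ nor, by condition $(a)$, the number $b$. Part $(ii)$ of Proposition \ref{Hecke} therefore gives $c(h,\ell b)=1$. In addition, \[\ell b\leq2R\cdot2QL_{i}=K_{i+1},\] and $h$ is light by condition $(c)$. Thus $(h,\ell b)\in\mathcal{A}_{i+1}$.

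We now bound the number of triples $(n,k,\ell)$ that are sent to a given element of $\mathcal{A}_{i+1}$. Its second coordinate is smaller than $R^{3}$, which allows at most two values of $\ell$. Each of them determines $b$ and $m$, and there are two possibilities for $P$. The number $y$ satisfies $3y^{2}\equiv-b\pmod{Q}$, and as $b$ is odd and $Q$ is a power of 2, it lies in one of at most four classes modulo $Q$. Since $3y^{2}<2QL_{i}$, we have $y<2^{i}Q$, so that there are at most $2^{i+2}$ values of $y$. Each of them determines $n$, and then condition $(b)$ determines $k$.

Every element of $\mathcal{A}_{i+1}$ thus arises from at most $2^{i+4}$ triples. Combining this with Lemma \ref{admissible} gives the desired inequality.
\end{proof}

\section{Odd Values \label{Odd}}

The rate of growth in Proposition \ref{growth} cannot be kept up for long under the upper bound from Lemma \ref{heavy}. This yields
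\begin{thm}
For every $\frac{3}{4}\leq\alpha<\frac{\varphi}{2}$ there exists $\kappa>0$ such that for all large $X$, the inequality $N_{1}(Z)>Z^{\alpha}$ holds for some $X^{\kappa} \leq Z \leq X$. \label{oddthm}
\end{thm}

\begin{proof}
Fix a positive integer $s$ with $\varphi^{1-s}<\delta$, and set $\kappa=\frac{1}{3}\varphi^{-s-1}$. Given a large $X$, let $j$ be the largest index with $Z_{j} \leq X$. By Equation \eqref{sizes} we have $X<Z_{j+1}=Q_{j+2}^{2+o(1)}$, and hence \[\sqrt{Z_{j-s}} \geq Q_{j-s+1}=Q_{j+2}^{\varphi^{-s-1}+o(1)} \geq X^{\kappa}.\] The choice of $s$ also ensures that $Q_{j-s+2} \leq Q_{j+1}^{\delta}$.

Assume that $N_{1}(Z) \leq Z^{\alpha}$ on the entire interval $[X^{\kappa},X]$. Then all of the numbers $Z_{j-s},\ldots,Z_{j}$ are thin. Lemma \ref{heavy} shows that $\mathcal{A}_{j-s}$ is not empty. Applying Proposition \ref{growth} $s$ times, and using the relation $Q_{i}=Q_{i+2}/Q_{i+1}$, we obtain \[|\mathcal{A}_{j}|\geq\prod_{i=j-s+1}^{j}Q_{i}^{1-o(1)}=\bigg(\frac{Q_{j+2}}{Q_{j-s+2}}\bigg)^{1-o(1)}\geq\big(Q_{j}Q_{j+1}^{1-\delta}\big)^{1-o(1)}.\] For large $X$ this contradicts the bound $|\mathcal{A}_{j}| \leq Q_{j}Q_{j+1}^{1-2\delta}$ from Lemma \ref{heavy}. Our assumption is therefore false, as asserted.
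\end{proof}

Taking $\alpha=\max\big\{\frac{3}{4},\frac{\varphi}{2}-\varepsilon\big\}$ gives part $(i)$ of the Main Result.

\section{Even Values \label{Even}}

In this section $X$ is large, $\Lambda=\log X$, and $L$ is a real number satisfying $X^{3/10} \leq L \leq X^{2/5}$. All the implied constants are absolute. Let $\mathcal{N}$ be the set of primes $\frac{L}{2}<n \leq L$ with $n\equiv1\pmod{24}$, so that $|\mathcal{N}| \gg L/\Lambda$. We denote the number of terms on the right hand side of Theorem \ref{identity} by \[A_{P}(n)=\#\big\{y\,\big|\,3y^{2}<Pn\big\}.\] We need this number to take both parities often on $\mathcal{N}$. The freedom to choose $P$ makes this elementary.
\begin{lem}
There is a power $P$ of 4, with $L/(4\Lambda^{4}) \leq P \leq L$, such that $A_{P}(n)$ takes each of the two parities for $\gg L/\Lambda^{2}$ elements $n\in\mathcal{N}$. \label{digits}
\end{lem}

\begin{proof}
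Define integers $t$ and $J$ by $4^{t} \leq L<4^{t+1}$ and $\Lambda^{2}\leq2^{J}<2\Lambda^{2}$. For $n\in\mathcal{N}$ the number $\xi_{n}=\sqrt{n/3}$ is irrational, and \[A_{4^{j}}(n)=\lfloor2^{j}\xi_{n}\rfloor-\lfloor2^{j-1}\xi_{n}\rfloor.\] The parities of these numbers for $t-J<j \leq t$, together with the parity of $\lfloor2^{t-J}\xi_{n}\rfloor$, therefore determine the last $J$ binary digits of $\lfloor2^{t}\xi_{n}\rfloor$. The latter integer is at most $L$. It takes any given value for $O(1)$ elements $n$, because the derivative of $n\mapsto2^{t}\sqrt{n/3}$ exceeds $\frac{1}{8}$ for $0<n \leq L$. Hence a given pattern of the $J$ parities occurs for $O(L/\Lambda^{2})$ elements, which is fewer than $|\mathcal{N}|/2$.

Suppose that for each $t-J<j \leq t$, one of the two parities occurs for fewer than $|\mathcal{N}|/(2J)$ elements. Then at least half of the elements of $\mathcal{N}$ share one pattern, which we have just excluded. For some such $j$, both parities thus occur at least $|\mathcal{N}|/(2J) \gg L/\Lambda^{2}$ times. The number $P=4^{j}$ lies in the required range.
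\end{proof}

We can now compare the numbers of terms on the two sides of our identity, and obtain
\begin{thm}
For large $X$ and $X^{3/10} \leq L \leq X^{2/5}$, at least one of the estimates \[N_{0}(X)\gg\frac{L\sqrt{X}}{(\log X)^{5}}\qquad\text{and}\qquad N_{0}(XL^{2})\gg\frac{XL}{(\log X)^{11}}\] holds. \label{eventhm}
\end{thm}

\begin{proof}
Take $P$ from Lemma \ref{digits}, so that $P\equiv16\pmod{24}$. Set $M=XP/L$, which lies between $X/(4\Lambda^{4})$ and $X$. Let $\mathcal{M}$ be the set of primes $\frac{M}{2}<m \leq M$ with $m\equiv11\pmod{24}$. For $m\in\mathcal{M}$ we define \[B(m)=\#\big\{(k,x)\,\big|\,k\geq1,\ k\equiv23\ (\mathrm{mod}\ 24),\ Pk+3x^{2}=m\big\}.\] By Lemma \ref{digits}, there are $\gg ML/\Lambda^{3}$ pairs $(m,n)\in\mathcal{M}\times\mathcal{N}$ for which $A_{P}(n)$ and $B(m)$ have different parities. We claim that each such pair is of at least one of the following types:
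\begin{itemize}
\item[$(1)$] $a(mb)=0$ for some positive $b=Pn-3y^{2}$.
\item[$(2)$] $m=Pk+3x^{2}$ for some positive $k\equiv23\pmod{24}$ with $a(nk)=0$.
\item[$(3)$] $m=Pk+3x^{2}$ for some multiple $k\geq-n$ of $n$.
\end{itemize}
Indeed, assume that it is of none of them. Part $(iii)$ of Proposition \ref{Hecke} then gives $c(n,k)=a(nk)=1$ for every $k$ that is counted by $B(m)$. Moreover, the element $-n$ of $S_{n}$ does not contribute to $\rho_{P,n}(m)$, and all the other elements are positive and congruent to 23 modulo 24. Hence $\rho_{P,n}(m)=B(m)$. Next, every positive $b=Pn-3y^{2}$ satisfies $b<L^{2}<m$, so it is prime to $m$, and $c(m,b)=a(mb)=1$. Theorem \ref{identity} now says that $B(m) \equiv A_{P}(n)\pmod{2}$, a contradiction.

We estimate the number of pairs of each type. In types $(2)$ and $(3)$ we have $3x^{2} \leq M+PL$, so that $x\leq\sqrt{M}$. Choosing $n$, $k$, and $x$ shows that the number of pairs of type $(3)$ is \[\ll L\bigg(\frac{M}{PL}+1\bigg)\sqrt{M}=o\bigg(\frac{ML}{\Lambda^{3}}\bigg),\] because $PL \gg X^{3/5}/\Lambda^{4}$.

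In type $(1)$ we have $b\equiv13\pmod{24}$. Thus $N=mb$ is congruent to 23 modulo 24, is at most $XL^{2}$, and corresponds to an even partition number. As $N<(M/2)^{2}$, it determines $m$ and $b$. The number $y<L$ then satisfies $3y^{2}\equiv-b\pmod{P}$, which leaves $O(L/P)=O(\Lambda^{4})$ choices for $y$, and hence for $n$. There are therefore $O\big(\Lambda^{4}N_{0}(XL^{2})\big)$ pairs of type $(1)$.

In type $(2)$, the number $N=nk$ is congruent to 23 modulo 24, is at most $LM/P=X$, and again corresponds to an even partition number. It has at most three prime factors exceeding $\frac{L}{2}$, and once $n$ is chosen, $x$ determines $m$. Hence there are at most $3\sqrt{M}N_{0}(X)$ pairs of type $(2)$.

It follows that \[\sqrt{M}N_{0}(X)+\Lambda^{4}N_{0}(XL^{2})\gg\frac{ML}{\Lambda^{3}}.\] Since $M \gg X/\Lambda^{4}$, one of the two asserted estimates holds.
\end{proof}

Finally, choose $L=X^{(\varphi-1)/2}$, which is allowed since $\frac{\varphi-1}{2}=0.309\ldots$. Then $L\sqrt{X}=X^{\varphi/2}$ and $XL^{2}=X^{\varphi}$, while the relation $\varphi+1=\varphi^{2}$ gives $XL=(X^{\varphi})^{\varphi/2}$. Theorem \ref{eventhm} thus implies part $(ii)$ of the Main Result.

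\end{document}
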